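\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\def\qed{~\vrule height8pt width 5pt depth -1pt\medskip}
\newcommand{\GK}{{\rm GKdim}}

\begin{document}

\begin{center}
{\bf \large Chains of prime ideals in algebras of quadratic growth}

\vspace{7mm}
Keywords: GK dimension, quadratic growth, prime ideals, classical Krull dimension.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be a finitely generated algebra of quadratic growth over an arbitrary field. We prove that $A$ has only finitely many prime ideals $P$ for which $A/P$ has GK dimension two. Hence $A$ has finite classical Krull dimension and satisfies both chain conditions on prime ideals. This settles the quadratic growth case of a question of Bergman, where earlier results required a grading. More precisely, if $V$ is a frame and $e=\liminf 2\dim(V^n)/n^2$, then there are at most $e$ such primes and the classical Krull dimension is at most $e+1$. Examples show that both bounds are attained and that no weaker restriction on growth suffices.
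\end{abstract}

\section{Introduction}

This paper is about the extent to which the growth of an algebra controls its prime ideals. Algebras are associative and have an identity. A \emph{frame} for a finitely generated algebra $A$ over a field $K$ is a finite dimensional generating subspace $V$ that contains $1$. The \emph{GK dimension} of $A$ is
$$\GK(A) \ = \ \limsup_{n\to\infty}\ \log(\dim V^n)/\log n,$$
and $A$ has \emph{quadratic growth} if $\dim(V^n)/n^2$ stays between two positive constants. Neither notion depends on $V$; a general reference is Krause and Lenagan \cite{kl}. By the \emph{classical Krull dimension} of $A$ we mean the supremum of the lengths $l$ of chains $P_0\subsetneq\cdots\subsetneq P_l$ of prime ideals.

If $A$ is noetherian or PI, then its classical Krull dimension is at most $\GK(A)$. The reason is that a nonzero ideal in a prime factor ring contains a regular element, so that factoring it out lowers the GK dimension by at least one. Bergman asked what remains of this for arbitrary finitely generated algebras (see \cite{be2}). Bell \cite{be2} showed that GK dimension alone is not enough: there are prime algebras of GK dimension two with infinite ascending chains of prime ideals. These algebras do not have quadratic growth \cite[\S 3]{dich}. This left open whether an algebra of quadratic growth must have finite classical Krull dimension, or even satisfy the ascending chain condition on prime ideals.

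The positive results that we know of assume a grading. Bell and Smoktunowicz \cite[Theorem 1.4]{spec} treated prime non-PI algebras of quadratic growth that are $\mathbb{N}$-graded and generated in degree one. They showed that the nonzero primes $P$ with $\GK(A/P)=2$ have nonzero intersection. Greenfeld, Leroy, Smoktunowicz and Ziembowski \cite{glsz} proved that the classical Krull dimension exists for prime $\mathbb{Z}$-graded algebras of quadratic growth that are generated in degrees $-1,0,1$ and have a finite dimensional component of degree zero.

We answer the question for all algebras over all fields. Put
$$e(A,V) \ = \ \liminf_{n\to\infty}\ \frac{2\dim V^n}{n^2}.$$
This number is finite when $A$ has quadratic growth. Our main theorem is an analogue of the fact that a surface of degree $e$ has at most $e$ irreducible components of dimension two.

\begin{thm}\label{thm: main}
Let $K$ be a field and let $A$ be a finitely generated $K$-algebra with a frame $V$ such that $e(A,V)<\infty$. Then $A$ has at most $e(A,V)$ prime ideals $P$ with $\GK(A/P)\ge 2$.
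\end{thm}

\begin{cor}\label{cor: krull}
Under the same hypotheses, the classical Krull dimension of $A$ is at most $e(A,V)+1$. In particular, every finitely generated algebra of quadratic growth has finite classical Krull dimension and satisfies the ascending and descending chain conditions on prime ideals.
\end{cor}

The theorem also restricts the primitive ideals.

\begin{cor}\label{cor: prim}
A finitely generated algebra of quadratic growth has only finitely many left or right primitive ideals of infinite codimension. If it is prime and semiprimitive, then either it is both left and right primitive, or it is a subdirect product of finite dimensional simple algebras.
\end{cor}

Our starting point is the work of Bell and Smoktunowicz on extended centres \cite{ext}. They prove that a nonzero element $z$ of a prime algebra of GK dimension at least two satisfies $\dim(V^nzV^n)>Cn^2$ for large $n$ \cite[Lemma 2.3]{ext}. Thus every step in a chain of such primes uses up a positive share of the available growth. But $C$ depends on $z$, so infinitely many shares might still have a finite sum. For homogeneous ideals in graded algebras of quadratic growth generated in degree one, a uniform constant is obtained in \cite[Theorem 1.3]{spec}. We obtain the optimal constant with no grading and no upper bound on the growth.

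\begin{thm}\label{thm: ideal}
Let $K$ be a field, let $A$ be a finitely generated prime $K$-algebra with $\GK(A)\ge 2$, and let $V$ be a frame for $A$. Then every nonzero ideal of $A$ contains an element $z$ such that
$$\dim\Big(\sum_{i+j=n}V^izV^j\Big)\ \ge\ \binom{n+2}{2}\qquad \text{for all } n\ge 0.$$
\end{thm}

The counting method of \cite{ext}, which goes back to Smith and Zhang \cite{smzh}, is to find elements that are independent over the extended centre and multiply them by the powers of a transcendental central element. No such element is available here: by \cite[Theorem 1.3]{ext}, a prime non-PI algebra of quadratic growth has algebraic extended centre. We replace it by a semilinear operator that commutes with all right multiplications. The operator is built from products of generic elements of $V$. Such products, and the device of permuting their coefficients by a field automorphism, appear in the proof of \cite[Theorem 1.3]{spec}; see also Smoktunowicz \cite{smok}. The new step is to localize at the operator. This gives a representation of $A$ over a division ring, and the proof divides according to whether that representation is finite dimensional.

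Our last result says that neither the bounds nor the hypothesis can be improved.

\begin{thm}\label{thm: exam}
Let $K$ be a field.
\begin{enumerate}
\item For every integer $d\ge 1$ there is a prime $K$-algebra $A$ of quadratic growth, with a frame $V$, such that $e(A,V)=d$, exactly $d$ primes $P$ satisfy $\GK(A/P)=2$, and the classical Krull dimension is $d+1$.
\item For every function $\omega$ with $\omega(n)\to\infty$ there is a prime $K$-algebra $A$, with a frame $V$, such that $\dim V^n\le\omega(n)n^2$ for all large $n$ and $A$ satisfies neither chain condition on prime ideals.
\end{enumerate}
\end{thm}

Consequently, an eventual bound $\dim V^n\le g(n)$ forces finite classical Krull dimension if and only if $\liminf g(n)/n^2<\infty$.

Theorems \ref{thm: main} and \ref{thm: ideal} and the two corollaries are proved in \S 2. The examples are constructed in \S 3, and \S 4 contains some further consequences.

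\section{Proofs}

We use three classical results.

\begin{enumerate}
\item[(A)] Bergman's gap theorem \cite[Theorem 2.5 and its proof]{kl}. If $A$ has a frame $V$ and $\GK(A)>1$, then $\dim (V^n/V^{n-1})\ge n+1$ for all $n\ge 1$. Hence $\dim V^n\ge\binom{n+2}{2}$ for all $n\ge 0$, and $\GK(A)\ge 2$.
\item[(B)] The theorem of Small and Warfield \cite{sw}. A finitely generated prime algebra of GK dimension one is a finite module over its centre.
\item[(C)] Levitzki's lemma \cite[Lemma 1.1]{her}. A semiprime ring has no nonzero right ideal that is nil of bounded index.
\end{enumerate}

Let $A$ be a finitely generated $K$-algebra, and let $v_1,\ldots,v_r$ be a basis of a frame $V$. Let $F$ be the field of rational functions over $K$ in commuting indeterminates $t_{i,l}$, where $i\in\mathbb{Z}$ and $1\le l\le r$. Let $\sigma$ be the $K$-automorphism of $F$ given by $\sigma(t_{i,l})=t_{i+1,l}$. We extend $\sigma$ to the ring $A_F=F\otimes_KA$ by letting it fix $A$. The elements
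$$c_i \ = \ t_{i,1}v_1+\cdots+t_{i,r}v_r\ \in\ A_F$$
satisfy $\sigma(c_i)=c_{i+1}$.

Let $R=F[T;\sigma]$ be the skew polynomial ring in which $Tf=\sigma(f)T$ for $f\in F$. The rule
$$T\cdot b \ = \ c_1\sigma(b)\qquad (b\in A_F)$$
satisfies $T\cdot(fb)=\sigma(f)(T\cdot b)$, so it makes $A_F$ a left $R$-module. Since $\sigma$ fixes $A$, this action commutes with right multiplication by $A$. By induction,
\begin{equation}\label{eq: T}
T^i\cdot a \ = \ c_1c_2\cdots c_i\,a\ \in\ F\otimes_K V^ia\qquad\text{for } a\in A,\ i\ge 0.
\end{equation}
The ring $R$ is a left and right noetherian domain, so it has a division ring of fractions $D$.

\begin{defn}
{\rm The \emph{generic bimodule} of $(A,V)$ is the $(D,A)$-bimodule
$$N \ = \ D\otimes_RA_F.$$
For $a\in A$ we write $[a]=1\otimes a\in N$. For a subspace $U$ of $A$ we write $D[U]$ for the left $D$-span of the elements $[a]$ with $a\in U$.}
\end{defn}

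We have $[a]b=[ab]$ for $a,b\in A$. As with any Ore localization, $[a]=0$ exactly when $a$ is annihilated by a nonzero element of $R$ \cite[\S 2.1]{mr}. The first lemma shows that, for prime algebras, no element of $A$ is lost in this way.

\begin{lem}\label{lem: nonzero}
Suppose that $A$ is prime and infinite dimensional. Then $[a]\ne0$ for every nonzero $a\in A$.
\end{lem}
{\bf Proof.} As $A$ is prime, $Aa$ is a faithful left $A$-module, and so it is infinite dimensional. It follows that $V^ka\ne V^{k-1}a$ for every $k\ge1$, since equality would give $Aa=V^{k-1}a$. By (\ref{eq: T}),
$$T^k\cdot a \ = \ \sum_{l_1,\ldots,l_k} t_{1,l_1}\cdots t_{k,l_k}\otimes v_{l_1}\cdots v_{l_k}a.$$
The monomials $t_{1,l_1}\cdots t_{k,l_k}$ are linearly independent over $K$, and at least one of the elements $v_{l_1}\cdots v_{l_k}a$ lies outside $V^{k-1}a$. Hence $T^k\cdot a\notin F\otimes_KV^{k-1}a$. On the other hand, $T^i\cdot a$ belongs to this space for every $i<k$. Therefore $a,\,T\cdot a,\,T^2\cdot a,\ldots$ are linearly independent over $F$. This means that no nonzero element of $R$ annihilates $a$. \qed

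The next lemma is the count from \cite{smzh, ext}, with $T$ in the role of the transcendental central element.

\begin{lem}\label{lem: count}
Let $u\in A$, and suppose that $D[uA]$ is infinite dimensional over $D$. Then
$$\dim_K\Big(\sum_{i+j=n}V^iuV^j\Big)\ \ge\ \binom{n+2}{2}\qquad\text{for all } n\ge0.$$
\end{lem}
{\bf Proof.} Put $N_j=D[uV^j]$ for $j\ge0$, and put $N_{-1}=0$. These are finite dimensional $D$-spaces, and they form an ascending chain with union $D[uA]$. We have $N_0\ne0$, since otherwise $[ua]=[u]a=0$ for all $a\in A$. If $N_{j+1}=N_j$ for some $j\ge0$, then $N_jV\subseteq N_j$, and so $N_j=D[uA]$, contrary to the hypothesis. The chain is therefore strictly increasing.

For each $j\ge 0$ choose $a_j\in uV^j$ with $[a_j]\notin N_{j-1}$. The elements $[a_j]$ are linearly independent over $D$, so the elements $a_j$ of $A_F$ are linearly independent over $R$. The powers of $T$ form a left $F$-basis of $R$, so the elements $T^i\cdot a_j$ with $i,j\ge0$ are linearly independent over $F$. By (\ref{eq: T}), and because $1\in V$, those with $i+j\le n$ all lie in
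$$F\otimes_K\sum_{i+j=n}V^iuV^j.$$
There are $\binom{n+2}{2}$ of them, which gives the inequality. \qed

When $D[uA]$ is finite dimensional we shall use a regular element instead. The following is a form of a classical fact about semiprime rings with chain conditions on annihilators (compare Johnson and Levy \cite{jl}). We include a short proof.

\begin{lem}\label{lem: regular}
Let $X$ be a finite dimensional left vector space over a division ring $D$, and let $A$ be a prime ring that acts faithfully on the right of $X$ by $D$-linear maps. Then every nonzero ideal $I$ of $A$ contains an element whose right annihilator in $A$ is zero.
\end{lem}
{\bf Proof.} For a linear map $a$ of $X$, let $s_X(a)$ be the eventual value of $\dim_D Xa^k$. By Fitting's lemma $X=X_0\oplus X_1$, where $a$ is nilpotent on $X_0$ and bijective on $X_1$, and $s_X(a)=\dim_DX_1$. If $Y$ is an $a$-stable subspace, then its Fitting decomposition is $(Y\cap X_0)\oplus(Y\cap X_1)$. Hence
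\begin{equation}\label{eq: add}
s_X(a) \ = \ s_Y(a)+s_{X/Y}(a).
\end{equation}

Choose $z\in I$ with $s_X(z)$ as large as possible, and consider the right ideal $J=\{y\in I : zy=0\}$. Let $y\in J$ and put $Y=Xz$. This subspace is stable under $z$ and $y$. Moreover $y$ acts as zero on $Y$, and $z$ acts as zero on $X/Y$. Applying (\ref{eq: add}) to $z+y$, to $z$ and to $y$, we get
$$s_X(z+y) \ = \ s_Y(z)+s_{X/Y}(y) \ = \ s_X(z)+s_X(y).$$
Since $z+y\in I$, the choice of $z$ forces $s_X(y)=0$. As $X$ is faithful, it follows that $y^m=0$, where $m=\dim_DX$. Thus $J$ is nil of bounded index, and $J=0$ by (C).

Finally, if $b\in A$ and $zb=0$, then $bI\subseteq J=0$. Since $A$ is prime, $b=0$. \qed

\noindent{\bf Proof of Theorem \ref{thm: ideal}.} Let $I$ be a nonzero ideal, choose a nonzero $u\in I$, and put $X=D[uA]$. There are two cases.

\medskip
\noindent{\bf Case 1.} $X$ is infinite dimensional over $D$.

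\medskip
\noindent By Lemma \ref{lem: count} we may take $z=u$.

\medskip
\noindent{\bf Case 2.} $X$ is finite dimensional over $D$.

\medskip
\noindent The algebra $A$ acts on the right of $X$ by $D$-linear maps. Suppose that $b\in A$ and $Xb=0$. Then $[uab]=0$ for every $a\in A$, so $uAb=0$ by Lemma \ref{lem: nonzero}, and hence $b=0$. The action is therefore faithful. By Lemma \ref{lem: regular}, some $z\in I$ has zero right annihilator. Using (A), we obtain
$$\dim\Big(\sum_{i+j=n}V^izV^j\Big)\ \ge\ \dim (zV^n) \ = \ \dim V^n\ \ge\ \binom{n+2}{2},$$
as required. \qed

Since this lower bound is the same for every prime factor ring, we can add up the contributions of different primes.

\medskip
\noindent{\bf Proof of Theorem \ref{thm: main}.} Let $P_1,\ldots,P_k$ be distinct prime ideals with $\GK(A/P_l)\ge2$. Number them so that each $P_l$ is maximal among $P_l,\ldots,P_k$. Then $P_i\not\subseteq P_l$ whenever $i<l$. Put
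$$I_0=A,\qquad I_l=P_1\cap\cdots\cap P_l\quad(1\le l\le k).$$
Because $P_l$ is prime, $I_{l-1}\not\subseteq P_l$, so the image of $I_{l-1}$ in $A/P_l$ is a nonzero ideal. The image of $V$ is a frame for $A/P_l$. By Theorem \ref{thm: ideal} there is $z_l\in I_{l-1}$ such that, for every $n$, the image of
$$\sum_{i+j=n}V^iz_lV^j$$
in $A/P_l$ has dimension at least $\binom{n+2}{2}$.

Choose $m$ such that $z_1,\ldots,z_k\in V^m$. The displayed space is contained in $I_{l-1}\cap V^{n+m}$, and the kernel of the natural map $I_{l-1}\cap V^{n+m}\to A/P_l$ is $I_l\cap V^{n+m}$. Hence
$$\dim(I_{l-1}\cap V^{n+m})-\dim(I_l\cap V^{n+m})\ \ge\ \binom{n+2}{2}.$$
Summing over $l$ gives
$$\dim V^{n+m}\ \ge\ k\binom{n+2}{2}\qquad\text{for all } n\ge0.$$
Since $m$ does not depend on $n$, we conclude that $k\le e(A,V)$. \qed

\noindent{\bf Proof of Corollary \ref{cor: krull}.} By (A), a prime factor ring of $A$ is finite dimensional, or has GK dimension one, or has GK dimension at least two. In the first case it is simple. In the second case it is PI by (B), so each of its nonzero ideals contains a regular element, and its proper factor rings are finite dimensional \cite[Proposition 3.15]{kl}. A chain of primes therefore has at most two members $P$ with $\GK(A/P)<2$. By Theorem \ref{thm: main} it has at most $e(A,V)$ other members, so its length is at most $e(A,V)+1$. \qed

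\noindent{\bf Proof of Corollary \ref{cor: prim}.} A finitely generated primitive algebra cannot have GK dimension one. Indeed, it would be a finite module over its centre by (B), and the centre would be a field by Kaplansky's theorem. By the Artin--Tate lemma and the Nullstellensatz, this field would be finite dimensional over $K$, and so would the algebra. Thus a left or right primitive ideal $P$ of infinite codimension has $\GK(A/P)\ge2$, and the first assertion follows from Theorem \ref{thm: main}.

Now let $A$ be prime and semiprimitive. Let $I$ be the intersection of the nonzero primes $P$ with $\GK(A/P)\ge2$, and let $J$ be the intersection of the maximal ideals of finite codimension. An empty intersection is understood to be $A$. By Theorem \ref{thm: main} and primeness, $I\ne0$. If $A$ is not left primitive, then every left primitive ideal contains $I$ or $J$. Hence $IJ$ lies in the Jacobson radical, which is zero, and so $J=0$. The same argument applies if $A$ is not right primitive. \qed

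\section{Examples}

This section proves Theorem \ref{thm: exam}. Both examples are variations on a construction of Zelmanov \cite{zel}, in the form given by Smoktunowicz and Vishne \cite{sv} and used in \cite[\S 3]{ext}.

Let $\mathcal{L}$ be a nonempty set of words in a finite alphabet that is closed under taking subwords. Here a subword consists of consecutive letters. We write $K[\mathcal{L}]$ for the free algebra modulo the span of the words outside $\mathcal{L}$. It has $\mathcal{L}$ as a basis, and we use the frame $V$ spanned by $1$ and the letters. Call $\mathcal{L}$ \emph{recurrent} if for all $u,u'\in\mathcal{L}$ there is a word $w$ with $uwu'\in\mathcal{L}$. The following observation is standard.

\begin{rem}\label{rem: prime}
If $\mathcal{L}$ is recurrent, then $K[\mathcal{L}]$ is prime. Hence a chain of recurrent subsets of $\mathcal{L}$, each closed under subwords, gives a chain of prime ideals of $K[\mathcal{L}]$ with the inclusions reversed.
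\end{rem}
{\bf Proof.} Order words by length and then lexicographically. Let $u$ and $u'$ be the largest words that occur in two nonzero elements $a$ and $a'$. If $uwu'\in\mathcal{L}$, then this word has nonzero coefficient in $awa'$. For the second assertion, note that $K[\mathcal{L}']$ is a factor ring of $K[\mathcal{L}]$ whenever $\mathcal{L}'\subseteq\mathcal{L}$. \qed

For the first example we iterate Zelmanov's construction. Fix $d\ge1$, take letters $x_0,\ldots,x_d$, and define words $w_{k,n}$ for $0\le k\le d$ and $n\ge1$ by
$$w_{0,n}=x_0^{\,n!},\qquad w_{k,1}=x_k,\qquad w_{k,n+1}=w_{k,n}\,w_{k-1,n+1}\,w_{k,n}\quad(k\ge1).$$
Each $w_{k,n}$ is both a prefix and a suffix of $w_{k,n+1}$. The lengths satisfy
\begin{equation}\label{eq: length}
n!\ \le\ |w_{k,n}|\ \le\ 3^k\,n!.
\end{equation}
This is clear for $k=0$, and also for $n\le 2$, since $|w_{k,1}|=1$ and $|w_{k,2}|=2k+2$. The remaining cases follow by induction, because $2\cdot3^kn!+3^{k-1}(n+1)!\le3^k(n+1)!$ for $n\ge2$. Let $\mathcal{L}_k$ be the set of subwords of the words $w_{k,n}$ with $n\ge1$.

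\begin{exam}
The algebra $A=K[\mathcal{L}_d]$ is prime and has quadratic growth, and $e(A,V)=d$. It has exactly $d$ primes $P$ with $\GK(A/P)=2$, and its classical Krull dimension is $d+1$.
\end{exam}
{\bf Proof.} The set $\mathcal{L}_0$ consists of the powers of $x_0$ and is recurrent. For $k\ge1$ the set $\mathcal{L}_k$ is recurrent because $w_{k,n+1}$ contains two disjoint copies of $w_{k,n}$.

Let $k\ge1$ and $m>n\ge1$. By induction on $m$, the word $w_{k,m}$ has the form
\begin{equation}\label{eq: blocks}
w_{k,n}\,s_1\,w_{k,n}\,s_2\cdots s_p\,w_{k,n},
\end{equation}
where each $s_i$ is one of the words $w_{k-1,j}$ with $n<j\le m$, and each of these words occurs. Taking $n=1$, we see that the words of $\mathcal{L}_k$ that do not involve $x_k$ are exactly those of $\mathcal{L}_{k-1}$. By Remark \ref{rem: prime}, the chain
$$\{1\}\ \subsetneq\ \mathcal{L}_0\ \subsetneq\ \mathcal{L}_1\ \subsetneq\ \cdots\ \subsetneq\ \mathcal{L}_d$$
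gives a chain of $d+2$ prime ideals in the prime algebra $A$.

For $k\ge1$, let $f_k(l)$ be the number of words of length $l$ in $\mathcal{L}_k$ that involve $x_k$. Then $\mathcal{L}_d$ has $1+f_1(l)+\cdots+f_d(l)$ words of length $l$. We claim that
\begin{equation}\label{eq: f}
f_k(l)\ \le\ l+3^d\,n!\qquad\text{whenever } l\le(n+1)!.
\end{equation}
In (\ref{eq: blocks}), each $s_i$ avoids $x_k$ and begins and ends with the word $s=w_{k-1,n+1}$, whose length is at least $l$. A subword of length $l$ that involves $x_k$ must overlap one of the displayed copies of $w_{k,n}$. It therefore occurs in $s\,w_{k,n}\,s$ in a position that overlaps the middle factor. There are fewer than $l+|w_{k,n}|$ such positions, and (\ref{eq: f}) follows from (\ref{eq: length}).

Choosing $n$ with $n!\le l\le(n+1)!$, we find that $f_k(l)\le(1+3^d)l$. So $\dim V^l$ is bounded by a constant multiple of $l^2$. For $L=(n+1)!$, summing (\ref{eq: f}) over $k$ and over $l\le L$ gives the sharper estimate
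$$\dim V^L\ \le\ (L+1)+\frac{d\,L(L+1)}{2}+\frac{d\,3^dL^2}{n+1}.$$
Hence $e(A,V)\le d$. Corollary \ref{cor: krull}, applied to the chain found above, now shows that $e(A,V)=d$ and that the classical Krull dimension is $d+1$. In particular $A$ has quadratic growth. At most two members $P$ of the chain have $\GK(A/P)<2$, so at least $d$ primes have $\GK(A/P)=2$. By Theorem \ref{thm: main} there are exactly $d$. \qed

The second example is a monomial version, with an explicit growth estimate, of the phenomenon discovered by Bell \cite{be2}. Call a finite, possibly empty, sequence of positive integers \emph{admissible} if between any two equal terms there is a larger term. The largest term of an admissible sequence occurs only once. By induction, an admissible sequence with terms at most $n$ has length less than $2^n$, so the number $C_n$ of such sequences is finite.

Given $\omega$ with $\omega(l)\to\infty$, choose positive integers $q_1<q_2<\cdots$ such that $\omega(l)\ge3C_n$ for all $l\ge q_n$. To a sequence $\mathbf{i}=(i_1,\ldots,i_p)$ attach the word
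$$u(\mathbf{i}) \ = \ x\,y^{q_{i_1}}x\,y^{q_{i_2}}x\cdots x\,y^{q_{i_p}}x.$$
For an infinite set $S$ of positive integers, let $\mathcal{M}_S$ be the set of subwords of the words $u(\mathbf{i})$, where $\mathbf{i}$ is admissible and has all its terms in $S$. We write $\mathcal{M}$ for $\mathcal{M}_S$ when $S$ is the set of all positive integers.

\begin{exam}
The algebra $K[\mathcal{M}]$ is prime and satisfies $\dim V^l\le\omega(l)l^2$ for all $l\ge q_1$. It has infinite ascending and infinite descending chains of prime ideals.
\end{exam}
{\bf Proof.} Let $\mathbf{i}$ and $\mathbf{j}$ be admissible sequences with terms in $S$, and let $m\in S$ exceed all of these terms. Then $(\mathbf{i},m,\mathbf{j})$ is admissible, and its word is $u(\mathbf{i})\,y^{q_m}u(\mathbf{j})$. Thus every $\mathcal{M}_S$ is recurrent. Moreover, $xy^{q_i}x\in\mathcal{M}_S$ if and only if $i\in S$. By Remark \ref{rem: prime}, strictly increasing and strictly decreasing sequences of infinite sets $S$ give the required chains of primes.

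Now let $q_n\le l<q_{n+1}$. A word of length $h\le l$ in $\mathcal{M}$ is either $y^h$ or has the form $y^au(\mathbf{i})y^b$, where $a<h$ and $\mathbf{i}$ is admissible with terms at most $n$. So there are at most $1+C_nh$ such words, and
$$\dim V^l\ \le\ (l+1)+C_n\,\frac{l(l+1)}{2}\ \le\ 3C_nl^2\ \le\ \omega(l)\,l^2.$$
This completes the proof of Theorem \ref{thm: exam}. \qed

\section{Concluding remarks}

In a prime algebra of quadratic growth, Theorem \ref{thm: main} shows that the nonzero primes $P$ with $\GK(A/P)=2$ have nonzero intersection. Thus \cite[Theorem 1.4]{spec} holds without any grading.

Corollary \ref{cor: krull} implies that every surjective ring endomorphism $\varphi$ of a prime algebra of quadratic growth is an automorphism. Indeed, the kernels of the powers of $\varphi$ form an ascending chain of prime ideals, and this chain is strictly increasing unless $\varphi$ is injective.

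Theorem \ref{thm: main} has no counterpart for the primes with $\GK(A/P)=1$, as $K[x,y]$ shows. These primes matter for the separate question of whether a prime semiprimitive algebra of quadratic growth must be primitive or PI. The answer is known to be positive for monomial algebras \cite{spec}, and for Goldie algebras over uncountable fields \cite{dich}. We do not settle that question here. Corollary \ref{cor: prim} reduces it, over every field, to subdirect products of finite dimensional simple algebras. In particular, the answer is positive whenever the finite dimensional simple factor rings satisfy a common polynomial identity.

\end{document}
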